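\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Large class numbers of real abelian fields of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the class number of every real multiquadratic field of degree $n$ is at least $n^{(1/2+o(1))n}$. The main step is to determine the size of the unit index in Kuroda's class number formula: it equals $n^{(1/2+o(1))n}$ whenever the number of ramified primes is $n^{o(1)}$. Both results have analogues for all elementary abelian Galois groups. We also show that the class number of the $N$-th real cyclotomic field exceeds $\exp((\log N)^{\log\log\log N-C})$, and hence every power of $N$, for almost all $N$.
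\end{abstract}

\maketitle

\section{Introduction}

Let $h(K)$ and $R(K)$ denote the class number and the regulator of a number field $K$. When $K$ is imaginary abelian, the relative class number formula shows that $h(K)$ grows rapidly with the degree. When $K$ is real, analytic methods control only the product $h(K)R(K)$. In a fixed degree one can get around this by choosing fields with small explicit units, as was done by Ankeny, Brauer and Chowla \cite{ABC} and by Montgomery and Weinberger \cite{MW}. No comparable supply of units is known for abelian fields of high degree. In this paper we ask how large the class number of such a field is forced to be.

We begin with elementary abelian Galois groups. Let $\ell$ be a prime, let $m\geq 2$, and let $K$ be a real Galois extension of $\Q$ with group $(\Z/\ell\Z)^m$. Put $n=\ell^m$, and let $t$ be the number of primes that ramify in $K$. One always has $t\geq m$. The letter $k$ will run over the subfields of $K$ of degree $\ell$. The class number formula of Kuroda \cite{Kur} (see also Wada \cite{Wa} for $\ell=2$) reads
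\begin{equation}\label{Kuroda}
h(K)=\frac{Q(K)}{\ell^{w}}\prod_k h(k),\qquad
w=\frac{(m-1)(n-1)}{2}+\frac{n-1}{2(\ell-1)}-\frac m2,
\end{equation}
where $Q(K)$ is the index, in the unit group of $K$, of the subgroup generated by the units of the fields $k$. This index is a power of $\ell$, and the classical bounds for it are
\begin{equation}\label{Classical}
1\leq Q(K)\leq (n/\ell)^{n-1}.
\end{equation}
It has been studied in detail in small degree; see for example Chan and Milovic \cite{CM} for its distribution in families of biquadratic fields. In high degree, the gap in \eqref{Classical} can absorb all that genus theory tells us about the $h(k)$. For $\ell=2$, genus theory and \eqref{Classical} give
\begin{equation}\label{Trivial}
v_2(h(K))\geq (t-m-4)n/2,
\end{equation}
where $v_\ell$ denotes the $\ell$-adic valuation. This says nothing about the basic example
\begin{equation}\label{Basic}
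K_m=\Q(\sqrt2,\sqrt3,\sqrt5,\dots,\sqrt{p_m}),
\end{equation}
in which $p_m$ is the $m$-th prime and $t=m$.

Genus theory over a large subfield, as used by Cornell \cite{Co2}, yields a lower bound for $h(K_m)$ that is exponential in $n$. Ku\v cera \cite{Kuc} obtained divisibility results for multiquadratic class numbers from circular units. In the other direction, Koymans and Pagano \cite{KP} bounded the $2$-rank of the narrow class group by $tn/2-n+1$ for a large class of multiquadratic fields. To our knowledge, it was not known whether $h(K)^{1/n}$ must tend to infinity with $m$. We show that it must, by closing the gap in \eqref{Classical}.

\begin{thm}\label{Main}
Let $K$, $\ell$, $m$, $n$ and $t$ be as above.
\begin{itemize}
\item[(a)] We have $Q(K)=\ell^{\,w+\theta n}$, or equivalently $h(K)=\ell^{\,\theta n}\prod_k h(k)$, where
$$-\sqrt{2m\log t}-2\leq\theta\leq 2.$$
\item[(b)] We have
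$$v_\ell(h(K))\geq n\left(\frac t\ell-\sqrt{2m\log t}-4\right).$$
\end{itemize}
\end{thm}

\begin{cor}\label{Cor}
Fix $\ell$ and let $m\to\infty$. Then, uniformly in $K$,
$$h(K)\geq n^{(1/\ell+o(1))n}.$$
If moreover $t=n^{o(1)}$, then $Q(K)=n^{(1/2+o(1))n}$. Finally, if $D$ is the discriminant of the field \eqref{Basic}, then $n=(\log D)^{1+o(1)}$, and the $2$-part of $h(K_m)$ is at least
\begin{equation}\label{Disc}
\exp\left((\log 2+o(1))\frac{\log D}{\log\log\log D}\right).
\end{equation}
\end{cor}

For comparison, the factor supplied by genus theory in a quadratic field of discriminant $D$ is at most $\exp((\log 2+o(1))\log D/\log\log D)$.

We turn to the class number $h_N^+$ of the maximal real subfield of $\Q(\zeta_N)$. For prime $N$ it appears to be small. Miller \cite{Mi} has shown that it equals $1$ for the primes up to $151$, and the heuristics of Schoof \cite{Sc} predict the same for a positive proportion of all primes. Cornell and Washington \cite{CW} proved that $h_N^+>N^{3/2-\epsilon}$ for infinitely many composite $N$. Let $\omega_q(N)$ be the number of primes $p\mid N$ with $p\equiv1\pmod q$. Cornell \cite{Co2} showed that the $\ell$-rank of the class group grows exponentially with $\omega_\ell(N)$; see also \cite{CR} and \cite{MSW}. For a fixed $\ell$ and almost all $N$, however, $\ell^{\omega_\ell(N)}\leq(\log N)^{\log2+o(1)}$, so a rank of this size accounts for a factor of only $N^{o(1)}$. Our second theorem shows that the typical value of $h_N^+$ is far larger.

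\begin{thm}\label{Cyclo}
Let $x$ be large.
\begin{itemize}
\item[(a)] There is an absolute constant $C$ such that all but $o(x)$ integers $N\leq x$ satisfy
\begin{equation}\label{Typical}
h_N^+\geq\exp\left((\log N)^{\log\log\log N-C}\right).
\end{equation}
Moreover, for each fixed integer $b\geq2$ and all but $o(x)$ integers $N\leq x$, the class group of $\Q(\zeta_N)^+$ contains $(\Z/b\Z)^r$ with $r\geq(\log N)^{\log\log\log N-C}$.
\item[(b)] For each fixed $A>0$, the number of $N\leq x$ with $h_N^+\leq\exp((\log N)^A)$ is at most $x/(\log x)^{1+o(1)}$.
\end{itemize}
\end{thm}

The exponent $1$ in part (b) is best possible if Schoof's prediction is correct. We also expect that $\log\log h_N^+\sim\log\log N\,\log\log\log N$ for almost all $N$, but we prove only the lower bound. Likewise, we have no upper bound for the class number that matches part (b) of Theorem \ref{Main}, and \eqref{Disc} falls short of a fixed power of $D$.

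To bound $Q(K)$ from below, we show that many products of units of the fields $k$ have $\ell^j$-th roots in $K$, for $j$ almost as large as $m/2$. The obstruction to taking each new root lies in the part of the unit group modulo $\ell$-th powers that is killed by a certain power of the augmentation ideal. This part is very small until the exponent nears the middle of its range. Counting along the augmentation filtration goes back to Golod and Shafarevich \cite{GS}, and Lackenby \cite{La} combined it with estimates for binomial coefficients to study the homology of elementary abelian covers. Relations of high $2$-power depth among the quadratic subfields of a multiquadratic field are also central to the work of Smith \cite{Sm}. The upper bound for $Q(K)$ comes from a random embedding of the unit group in the $\ell$-adic group ring.

For Theorem \ref{Cyclo} we follow Cornell \cite{Co1,Co2} in producing unramified extensions by Abhyankar's lemma, starting from a subfield in which some of the ramified primes split. The gain comes from using the full decomposition field of two such primes, whose degree receives a contribution from every small prime. We estimate this degree by moments, as Erd\H os, Pomerance and Schmutz \cite{EPS} did for Carmichael's function.

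\section{The size of the unit index: proof of Theorem \ref{Main}, part (a)}

Let $G=\Gal(K/\Q)$, and let $I$ be the augmentation ideal of $\Z[G]$. Let $U$ be the unit group of $K$. We write $E=U/\{\pm1\}$ additively; it is free of rank $n-1$ over $\Z$, and is killed by $\sum_{g\in G}g$. For each of the $(n-1)/(\ell-1)$ fields $k$, put $H_k=\Gal(K/k)$ and let $E_k\subset E$ be the image of the unit group of $k$. Thus $Q(K)=[E:\sum_kE_k]$.

Let us first justify the inequality $t\geq m$. If $\ell$ is odd, the inertia group at $p$ is a quotient of $\Z_p^\times$ killed by $\ell$, hence is cyclic, and the inertia groups generate $G$. If $\ell=2$, then $K$, being real, lies in the field generated by the square roots of its ramified primes.

Let $P$ be the group of functions $G\to\Z$ with sum zero, and let $P_k\subset P$ consist of those that are constant on the cosets of $H_k$. We include the proof of \eqref{Kuroda}, because we need the interpretation of $w$ that it gives.

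\begin{lem}\label{Formula}
The sums $\sum_kP_k$ and $\sum_kE_k$ are direct, and $[P:\bigoplus_kP_k]=\ell^w$. Formula \eqref{Kuroda} holds, and $Q(K)$ divides $(n/\ell)^{n-1}$.
\end{lem}

\begin{proof}
Every non-trivial character of $G$ is trivial on exactly one $H_k$. Hence, in the Euclidean space $\R^G$, the subspace $P\otimes\R$ is the orthogonal sum of the subspaces $P_k\otimes\R$. The lattice $P$ has covolume $\sqrt n$, and $P_k$ has covolume $(n/\ell)^{(\ell-1)/2}\sqrt\ell$. Therefore
$$\Big[P:\bigoplus_kP_k\Big]=(n/\ell)^{(n-1)/2}\,\ell^{(n-1)/(2\ell-2)}\,n^{-1/2}=\ell^w.$$
The logarithmic embedding identifies $E$ with a lattice in $P\otimes\R$ whose covolume is $R(K)$ times that of $P$. It identifies $E_k$ with a lattice in $P_k\otimes\R$ whose covolume is $R(k)$ times that of $P_k$. It follows that the sum of the $E_k$ is direct and that
$$Q(K)=\ell^w\,\frac{\prod_kR(k)}{R(K)}.$$
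Comparing leading coefficients at $s=0$ in $\zeta_K(s)/\zeta(s)=\prod_k\zeta_k(s)/\zeta(s)$ gives $h(K)R(K)=\prod_kh(k)R(k)$, and \eqref{Kuroda} follows.

Finally, each $g\neq1$ lies outside exactly $n/\ell$ of the subgroups $H_k$. Hence $\sum_k\sum_{g\in H_k}g$ differs from $n/\ell$ by a multiple of $\sum_{g\in G}g$, and so $(n/\ell)E\subset\sum_kE_k$.
\end{proof}

The arithmetic input for the lower bound is that few units are invariant modulo $\ell$-th powers. All dimensions below are over $\F_\ell$.

\begin{lem}\label{Invariants}
We have $\dim(E/\ell E)^G\leq t^3$.
\end{lem}

\begin{proof}
The group $U/U^\ell$ embeds in $K^\times/K^{\times\ell}$. Kummer theory and the inflation-restriction sequence give an exact sequence
$$\Q^\times/\Q^{\times\ell}\longrightarrow(K^\times/K^{\times\ell})^G\longrightarrow H^2(G,\mu_\ell(K)).$$
Suppose that a unit has the form $a\beta^\ell$ with $a\in\Q^\times$ and $\beta\in K^\times$. Then $\ell\mid v_p(a)$ for every prime $p$ that is unramified in $K$. The class of this unit therefore lies in the subgroup of $K^\times/K^{\times\ell}$ generated by $-1$ and the ramified primes.

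If $\ell$ is odd, then $\mu_\ell(K)$ is trivial, $-1$ is an $\ell$-th power, and $E/\ell E=U/U^\ell$. In this case the dimension is at most $t$.

If $\ell=2$, then $H^2(G,\{\pm1\})$ has dimension $m(m+1)/2$, so that
$$\dim(U/U^2)^G\leq t+1+m(m+1)/2.$$
Now $E/2E$ is the quotient of $U/U^2$ by the subgroup $\{\pm1\}$ of order $2$, and $H^1(G,\{\pm1\})$ has dimension $m$. Consequently
$$\dim(E/2E)^G\leq t+\frac{m(m+1)}2+m\leq\frac{t(t+5)}2\leq t^3,$$
since $t\geq m\geq2$.
\end{proof}

For an integer $j\geq1$, define
$$B_j=\#\big\{a\in\{0,1,\dots,\ell-1\}^m:\ a_1+\dots+a_m<j(\ell-1)\big\}.$$
The next proposition carries out the successive extraction of roots.

\begin{pro}\label{Roots}
Let $s=\dim(E/\ell E)^G$. For every integer $J\geq1$ we have
$$v_\ell(Q(K))\geq\sum_{j=1}^J(n-1-sB_j).$$
\end{pro}

\begin{proof}
Put $M=E/\ell E$ and $M_i=\{x\in M:I^ix=0\}$, so that $M_0=0$ and $M_1=M^G$. Choose generators $\sigma_1,\dots,\sigma_m$ of $G$ and put $X_\nu=\sigma_\nu-1$. In $\F_\ell[G]$ we have $X_\nu^\ell=0$. Hence the image of $I^i$ in this ring is the ideal generated by the monomials $X^a=X_1^{a_1}\cdots X_m^{a_m}$ with $0\leq a_\nu<\ell$ and $\sum a_\nu=i$. If $x\in M_{i+1}$, then $X^ax\in M^G$ for each of these monomials, and all the $X^ax$ vanish exactly when $x\in M_i$. Thus $\dim M_{i+1}/M_i$ is at most $s$ times the number of these monomials. Summing over $i$, we obtain
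\begin{equation}\label{Socle}
\dim M_{j(\ell-1)}\leq sB_j.
\end{equation}

Now put $L_0=\bigoplus_kE_k$ and
$$L_j=\{x\in E:\ \ell^jx\in L_0\}\qquad(j\geq1).$$
A unit of $k$ has norm $\pm1$, so $\Z[G]$ acts on $E_k$ through a quotient isomorphic to $\Z[\zeta_\ell]$. In this quotient $I$ becomes the ideal $(1-\zeta_\ell)$, whose $(\ell-1)$-st power is $(\ell)$. Therefore
\begin{equation}\label{Start}
I^{\ell-1}L_0\subset\ell L_0.
\end{equation}
Let $j\geq1$, $x\in L_j$ and $\alpha\in I^{\ell-1}$. By \eqref{Start} we have $\ell^j\alpha x\in\ell L_0$, and since $E$ is torsion-free, $\ell^{j-1}\alpha x\in L_0$. This shows that $I^{\ell-1}L_j\subset L_{j-1}$. Iterating, and then applying \eqref{Start} once more, we find that
$$I^{j(\ell-1)}L_{j-1}\subset\ell E.$$
So the image of $L_{j-1}$ in $M$ lies in $M_{j(\ell-1)}$. The kernel of the map $L_{j-1}\to M$ is $L_{j-1}\cap\ell E=\ell L_j$. By \eqref{Socle}, we deduce that $[L_{j-1}:\ell L_j]\leq\ell^{sB_j}$. Since $L_j$ has rank $n-1$, it follows that
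$$[L_j:L_{j-1}]=\frac{[L_j:\ell L_j]}{[L_{j-1}:\ell L_j]}\geq\ell^{\,n-1-sB_j}.$$
Multiplying over $1\leq j\leq J$ gives the result, because $Q(K)$ is a power of $\ell$ and $Q(K)\geq[L_J:L_0]$.
\end{proof}

We now prove the upper bound, which does not depend on $t$.

\begin{pro}\label{Upper}
We have $v_\ell(Q(K))\leq w+2(n-1)$.
\end{pro}

\begin{proof}
Let $E_k'$ be the subgroup of $E$ fixed by $H_k$. It has rank $\ell-1$, and $E/E_k'$ is torsion-free. If $u\in U$ represents an element of $E_k'$, then $g\mapsto g(u)/u$ is a homomorphism $H_k\to\{\pm1\}$. For odd $\ell$ it is trivial, so $E_k'=E_k$. For $\ell=2$ we have $u^2\in k$ and the rank is one, so $[E_k':E_k]\leq2$. It is therefore enough to show that
\begin{equation}\label{Goal}
v_\ell\Big(\Big[E:\bigoplus_kE_k'\Big]\Big)\leq w+n-1.
\end{equation}

We use a hat to denote the tensor product with $\Z_\ell$. For $\phi\in\Hom(E,\Z_\ell)$, define a $G$-equivariant map
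$$\Phi:\widehat E\to\widehat P,\qquad\Phi(x)(g)=\phi(g^{-1}x).$$
It sends $\widehat E_k'$ into $\widehat P_k$. Both of these modules are free of rank one over the discrete valuation ring $\mathcal R=\Z_\ell[\zeta_\ell]$, whose residue field is $\F_\ell$. After fixing generators, the restriction of $\Phi$ to $\widehat E_k'$ is multiplication by an element $c_k(\phi)\in\mathcal R$. Its cokernel has order $\ell^{e_k}$, where $e_k$ is the normalized valuation of $c_k(\phi)$.

The homomorphism $\phi\mapsto c_k(\phi)$ is surjective. Indeed, every equivariant map $\Psi:\widehat E_k'\to\widehat P_k$ arises from the functional $x\mapsto\Psi(x)(1)$ on $E_k'$, and this functional extends to $E$ because $E/E_k'$ is torsion-free. So if $\phi$ is chosen at random according to Haar measure, then each $c_k(\phi)$ is uniformly distributed in $\mathcal R$, and $e_k$ has expectation $\sum_{i\geq1}\ell^{-i}\leq1$. Hence there is a $\phi$ with $\sum_ke_k\leq n-1$.

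For this $\phi$ all the $c_k(\phi)$ are non-zero, so $\Phi$ is injective. By Lemma \ref{Formula},
$$\Big[\widehat E:\bigoplus_k\widehat E_k'\Big]\leq\Big[\widehat P:\bigoplus_k\Phi(\widehat E_k')\Big]=\ell^{\,w+\sum_ke_k},$$
which proves \eqref{Goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, part (a)]
By Lemma \ref{Formula}, the two formulas in the statement define the same number $\theta$. Proposition \ref{Upper} gives $\theta\leq2$.

Put $\Delta=\sqrt{2m\log t}$. Since $w\leq mn/2$, it remains to prove that
\begin{equation}\label{LowerQ}
v_\ell(Q(K))\geq n\left(\frac m2-\Delta-2\right).
\end{equation}
Let $J=\lfloor m/2-\Delta\rfloor$. If $J\leq0$ there is nothing to prove, so assume that $J\geq1$. Hoeffding's inequality \cite{Ho} states that a sum of $m$ independent random variables with values in $[0,1]$ falls at least $\Delta$ below its mean with probability at most $\exp(-2\Delta^2/m)$. We apply it to the variables $a_\nu/(\ell-1)$, with $a_\nu$ uniform on $\{0,\dots,\ell-1\}$. For $1\leq j\leq J$ this yields $B_j\leq nt^{-4}$. Lemma \ref{Invariants} then gives $sB_j\leq n/t\leq n/m$. As $J\leq m/2$ and $m\leq n$, Proposition \ref{Roots} shows that
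$$v_\ell(Q(K))\geq J\left(n-1-\frac nm\right)\geq Jn-\frac m2-\frac n2\geq(J-1)n,$$
and \eqref{LowerQ} follows.
\end{proof}

\section{Superexponential class numbers: proof of Theorem \ref{Main}, part (b)}

\begin{proof}[Proof of Theorem \ref{Main}, part (b)]
Let $t_k$ be the number of primes that ramify in $k$. By genus theory, $\ell^{t_k-1}$ divides the narrow class number of $k$. The ratio of the narrow class number to $h(k)$ is a power of $2$, and is at most $2$ when $\ell=2$. Hence $v_\ell(h(k))\geq t_k-2$ in all cases.

Let $p$ ramify in $K$, and let $g\neq1$ belong to its inertia group. Then $p$ ramifies in each of the $n/\ell$ fields $k$ with $g\notin H_k$. Thus $\sum_kt_k\geq tn/\ell$. There are fewer than $n$ fields $k$, so
$$\sum_kv_\ell(h(k))\geq\frac{tn}\ell-2n.$$
By part (a) we have $v_\ell(h(K))=\theta n+\sum_kv_\ell(h(k))$, and the lower bound for $\theta$ completes the proof.
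\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Since $t\geq m$, we have $\sqrt{2m\log t}=o(t)$ as $m\to\infty$, uniformly in $K$. Part (b) of Theorem \ref{Main} then gives
$$v_\ell(h(K))\geq(1/\ell+o(1))tn\geq(1/\ell+o(1))mn,$$
which is the first assertion. If $t=n^{o(1)}$, then $\log t=o(m)$, and so $\theta=o(m)$. The second assertion follows because $w=mn/2+O(n)$.

The quadratic subfields of $K_m$ are the fields $\Q(\sqrt a)$ with $a>1$ dividing $p_1\cdots p_m$, and their discriminants are $a$ or $4a$. The conductor-discriminant formula and the prime number theorem give
$$\log D=\frac n2\sum_{i\leq m}\log p_i+O(n)=\left(\frac12+o(1)\right)nm\log m.$$
Hence $n=(\log D)^{1+o(1)}$ and $\log\log\log D\sim\log m$. Since $v_2(h(K_m))\geq(1/2+o(1))mn$, we obtain \eqref{Disc}.
\end{proof}

\section{Typical real cyclotomic fields: proof of Theorem \ref{Cyclo}, part (a)}

In the last two sections $p$ and $q$ denote primes, and $\omega(N)$ is the number of distinct prime factors of $N$. For a finite abelian group $B$ and an integer $b\geq2$, let $\rk_b(B)$ be the largest $r$ such that $B$ contains $(\Z/b\Z)^r$. Equivalently,
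$$\rk_b(B)=\min_{q^a\parallel b}\dim_{\F_q}(q^{a-1}B/q^aB).$$
This rank does not increase on passing to a subgroup or a quotient. If a subgroup $B'$ can be generated by $j$ elements, then so can each $B'\cap q^{a-1}B$, and hence $\rk_b(B/B')\geq\rk_b(B)-j$. By duality, if $B/B'$ can be generated by $j$ elements, then $\rk_b(B')\geq\rk_b(B)-j$.

Define
$$f(N)=\prod_qq^{\max(0,\,\omega_q(N)-5)}.$$

\begin{pro}\label{Rank}
Let $b\geq2$, and suppose that $N$ has two distinct odd prime factors that are congruent to $1$ modulo $b$. Then the class group $\mathcal C$ of $\Q(\zeta_N)^+$ satisfies
$$\rk_b(\mathcal C)\geq f(N)-\omega(N)-1.$$
\end{pro}

\begin{proof}
Call the two primes $p$ and $p'$, and put $L=\Q(\zeta_N)^+$. Let $N'$ be the largest divisor of $N$ coprime to $pp'$. Let $F$ be the subfield of $\Q(\zeta_{N'})$ fixed by the subgroup $\langle-1,p,p'\rangle$ of $(\Z/N'\Z)^\times$, and let $d=[F:\Q]$. Then $F\subset L$, and both $p$ and $p'$ split completely in $F$. For every prime $q$, the $q$-rank of $(\Z/N'\Z)^\times$ is at least $\omega_q(N)-2$, so that of $\Gal(F/\Q)$ is at least $\omega_q(N)-5$. Therefore $d\geq f(N)$.

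Because $p$ and $p'$ split completely,
$$(\mathcal O_F/pp'\mathcal O_F)^\times\cong(\F_p^\times)^d\times(\F_{p'}^\times)^d,$$
and this group has $\rk_b$ equal to $2d$. Its quotient by the image of $\mathcal O_F^\times$ is a subgroup of the ray class group $B$ of $F$ modulo $pp'$, where the modulus contains no infinite places. The group $\mathcal O_F^\times$ is generated by $d$ elements. Hence $\rk_b(B/bB)=\rk_b(B)\geq d$.

Let $F'/F$ be the class field with Galois group $B/bB$. It is totally real, and unramified outside $pp'$. At a prime above $pp'$, the inertia group is a quotient of the multiplicative group of the residue field, and is killed by $b$. So the ramification there is tame, of index dividing $b$.

Suppose that $p^a\parallel N$. The inertia group of $p$ in $\Q(\zeta_N)/\Q$ has order $\varphi(p^a)$. It does not contain $-1$, since its elements are congruent to $1$ modulo $p'$. As $p$ is unramified in $F$, each prime of $F$ above $p$ has ramification index $\varphi(p^a)$ in $L$, which is a multiple of $b$. The same holds for $p'$. Abhyankar's lemma states that if $F'/F$ is tamely ramified at a prime, with index dividing that of $L/F$, then $F'L/L$ is unramified above this prime. Thus $F'L/L$ is an abelian extension unramified at all places, and $\Gal(F'L/L)$ is a quotient of $\mathcal C$.

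Finally, $\Gal(F'L/L)$ is isomorphic to the subgroup $\Gal(F'/F'\cap L)$ of $B/bB$. The corresponding quotient $\Gal(F'\cap L/F)$ is a subquotient of $(\Z/N\Z)^\times$, so it can be generated by $\omega(N)+1$ elements. We conclude that $\rk_b(\mathcal C)\geq d-\omega(N)-1$.
\end{proof}

To estimate $f(N)$, we introduce for $y\geq2$ the strongly additive function
$$g_y(N)=\sum_{q\leq y}\omega_q(N)\log q,\qquad\text{for which}\qquad g_y(p)=\sum_{\substack{q\leq y\\ q\mid p-1}}\log q.$$
By Chebyshev's estimate,
\begin{equation}\label{fg}
\log f(N)\geq g_y(N)-5\sum_{q\leq y}\log q=g_y(N)+O(y).
\end{equation}

\begin{lem}\label{Normal}
Let $x$ be large and $y=\log\log x$. Then $g_y(N)=y\log y+O(y)$ for all but $O(x(\log y)^2/y)$ integers $N\leq x$.
\end{lem}

\begin{proof}
We use the estimate (see Pomerance \cite{Po})
$$\sum_{\substack{p\leq x\\ p\equiv1\bmod d}}\frac1p=\frac{\log\log x+O(\log2d)}{\varphi(d)},$$
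which is uniform for $x\geq3$ and $d\geq1$. Taking $d=q\leq y$, and using Mertens' theorem, we get
$$\mathcal M:=\sum_{p\leq x}\frac{g_y(p)}p=\big(y+O(\log y)\big)\sum_{q\leq y}\frac{\log q}{q-1}=y\log y+O(y).$$
Expanding the square and taking $d=q$ or $d=qq'$, we also get
$$\sum_{p\leq x}\frac{g_y(p)^2}p\ll y\sum_{q\leq y}\frac{(\log q)^2}{q-1}+y\Bigg(\sum_{q\leq y}\frac{\log q}{q-1}\Bigg)^2\ll y(\log y)^2.$$
The Tur\'an--Kubilius inequality for strongly additive functions gives
$$\sum_{N\leq x}\big(g_y(N)-\mathcal M\big)^2\ll x\sum_{p\leq x}\frac{g_y(p)^2}p\ll xy(\log y)^2.$$
Hence $|g_y(N)-\mathcal M|>y$ for only $O(x(\log y)^2/y)$ integers $N\leq x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cyclo}, part (a)]
Fix $b\geq2$. The sum of $1/p$ over the primes $p\equiv1\pmod b$ diverges. So all but $o(x)$ integers $N\leq x$ satisfy the hypothesis of Proposition \ref{Rank}, again by the Tur\'an--Kubilius inequality. By \eqref{fg} and Lemma \ref{Normal}, there is an absolute constant $C_1$ such that
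$$f(N)\geq(\log x)^{\log\log\log x-C_1}$$
for all but $o(x)$ integers $N\leq x$. Since $\omega(N)\ll\log x$, Proposition \ref{Rank} shows that for all but $o(x)$ integers $N\leq x$ the class group contains $(\Z/b\Z)^r$ with
$$r\geq\tfrac12(\log x)^{\log\log\log x-C_1}.$$
We may assume that $N>\sqrt x$. For large $x$ the right-hand side is then at least $2(\log N)^{\log\log\log N-C}$, where $C=C_1+1$. This proves the second assertion. Taking $b=2$ and using $h_N^+\geq2^r$ gives \eqref{Typical}.
\end{proof}

\section{An upper bound for the number of exceptional conductors: proof of Theorem \ref{Cyclo}, part (b)}

Here we keep $y$ fixed and replace the variance by an exponential moment.

\begin{lem}\label{Exponential}
For every $\delta>0$ there is a $y\geq2$ such that
$$\sum_{N\leq x}e^{-\delta g_y(N)}\ll_\delta\frac x{(\log x)^{1-\delta}}.$$
\end{lem}

\begin{proof}
For a multiplicative function $\psi$ with $0\leq\psi\leq1$, one has (see \cite[Theorem 01]{HT})
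$$\sum_{N\leq x}\psi(N)\ll\frac x{\log x}\exp\Bigg(\sum_{p\leq x}\frac{\psi(p)}p\Bigg).$$
We take $\psi=e^{-\delta g_y}$. The value $\psi(p)$ depends only on the class of $p$ modulo $\prod_{q\leq y}q$, and its mean over the reduced classes is
$$\mu=\prod_{q\leq y}\left(1-\frac{1-q^{-\delta}}{q-1}\right).$$
Mertens' theorem in arithmetic progressions gives $\sum_{p\leq x}\psi(p)/p=\mu\log\log x+O_y(1)$. The series $\sum_q(1-q^{-\delta})/(q-1)$ diverges, so $\mu\leq\delta$ once $y$ is large enough in terms of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cyclo}, part (b)]
Fix $\delta>0$, and take $y$ as in Lemma \ref{Exponential}. Let $x$ be large, and suppose that $N\leq x$ satisfies
\begin{equation}\label{Large}
g_y(N)\geq(A+2)\log\log x.
\end{equation}
Since $g_y(p)$ is bounded in terms of $y$, the integer $N$ has at least two odd prime factors. By \eqref{fg} we have $f(N)\gg_y(\log x)^{A+2}$. Proposition \ref{Rank} with $b=2$ therefore gives
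$$\log h_N^+\geq\big(f(N)-\omega(N)-1\big)\log2>(\log N)^A.$$
So every integer counted in part (b) violates \eqref{Large}. By Lemma \ref{Exponential}, the number of these integers is at most
$$(\log x)^{\delta(A+2)}\sum_{N\leq x}e^{-\delta g_y(N)}\ll_\delta\frac x{(\log x)^{1-\delta(A+3)}}.$$
As $\delta$ can be taken arbitrarily small, the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} N. C. Ankeny, R. Brauer and S. Chowla,
\emph{A note on the class-numbers of algebraic number fields.}
Amer. J. Math. 78 (1956), 51--61.

\bibitem{CM} S. Chan and D. Milovic,
\emph{Kuroda's formula and arithmetic statistics.}
arXiv:1905.09745.

\bibitem{Co1} G. Cornell,
\emph{Abhyankar's lemma and the class group.}
Lecture Notes in Math. 751, Springer, Berlin, 1979, 82--88.

\bibitem{Co2} G. Cornell,
\emph{Exponential growth of the $\ell$-rank of the class group of the maximal real subfield of cyclotomic fields.}
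Bull. Amer. Math. Soc. (N.S.) 8 (1983), 55--58.

\bibitem{CR} G. Cornell and M. Rosen,
\emph{The $\ell$-rank of the real class group of cyclotomic fields.}
Compositio Math. 53 (1984), 133--141.

\bibitem{CW} G. Cornell and L. C. Washington,
\emph{Class numbers of cyclotomic fields.}
J. Number Theory 21 (1985), 260--274.

\bibitem{EPS} P. Erd\H os, C. Pomerance and E. Schmutz,
\emph{Carmichael's lambda function.}
Acta Arith. 58 (1991), 363--385.

\bibitem{GS} E. S. Golod and I. R. Shafarevich,
\emph{On the class field tower.}
Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.

\bibitem{HT} R. R. Hall and G. Tenenbaum,
\emph{Divisors.}
Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.

\bibitem{Ho} W. Hoeffding,
\emph{Probability inequalities for sums of bounded random variables.}
J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{KP} P. Koymans and C. Pagano,
\emph{Higher genus theory.}
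arXiv:1909.13871.

\bibitem{Kuc} R. Ku\v cera,
\emph{On the class number of a compositum of real quadratic fields: an approach via circular units.}
Funct. Approx. Comment. Math. 39 (2008), 179--189.

\bibitem{Kur} S. Kuroda,
\emph{\"Uber die Klassenzahlen algebraischer Zahlk\"orper.}
Nagoya Math. J. 1 (1950), 1--10.

\bibitem{La} M. Lackenby,
\emph{Large groups, property $(\tau)$ and the homology growth of subgroups.}
Math. Proc. Cambridge Philos. Soc. 146 (2009), 625--648.

\bibitem{Mi} J. C. Miller,
\emph{Real cyclotomic fields of prime conductor and their class numbers.}
arXiv:1407.2373.

\bibitem{MSW} M. Mishra, R. Schoof and L. C. Washington,
\emph{Class groups of real cyclotomic fields.}
arXiv:2011.07409.

\bibitem{MW} H. L. Montgomery and P. J. Weinberger,
\emph{Real quadratic fields with large class number.}
Math. Ann. 225 (1977), 173--176.

\bibitem{Po} C. Pomerance,
\emph{On the distribution of amicable numbers.}
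J. Reine Angew. Math. 293/294 (1977), 217--222.

\bibitem{Sc} R. Schoof,
\emph{Class numbers of real cyclotomic fields of prime conductor.}
Math. Comp. 72 (2003), 913--937.

\bibitem{Sm} A. Smith,
\emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture.}
arXiv:1702.02325.

\bibitem{Wa} H. Wada,
\emph{On the class number and the unit group of certain algebraic number fields.}
J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 201--209.

\end{thebibliography}
\end{document}
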